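# A computable functional interpretation of the unrestricted Zorn lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell gave a Dialectica interpretation of a restricted form of Zorn's lemma, conditional on the existence of a suitable truncation functional. We interpret Zorn's lemma at every finite type, for arbitrary predicates and orders, with chain boundedness as a hypothesis inside the formula. The full axiom of choice is also covered. The realizers are correct against all counterexample functionals in a full, non-extensional type structure, and every closed term of number type can be evaluated by an algorithm. We determine exactly which numerical functions arise, and prove that extensionality has to be given up. We also prove Powell's conjecture that his lexicographic recursors are definable from Spector's bar recursion, together with its converse.

## 1. Previous results

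Powell [Po20] studies the scheme

$$\mathrm{ZL}:\quad \exists x\forall d\,Q([x]_d)\to\exists y\,\big(\forall d\,Q([y]_d)\wedge\forall a\succ y\ \exists d\,\neg Q([y\oplus a]_d)\big),$$

where $[\cdot],\oplus,\prec$ are terms of Gödel's T. His main theorem [Po20, Theorems 5.6–5.8] solves its functional interpretation by recursors $\Omega_e,\Gamma_e$ in the continuous functionals $\mathcal C^\omega$. It has three restrictions.

1. The predicate has the displayed piecewise form, with $Q$ quantifier-free.
2. Chain boundedness is an external assumption about the model.
3. One must supply a truncation $e$ satisfying an extra axiom $\mathrm{RP}_e$. This is done only for the lexicographic order.

He asks for an interpretation of instances stronger than dependent choice, and of the version in which chain boundedness is part of the formula [Po20, §7, Questions 4 and 5]. He conjectures that the lexicographic recursors are definable from Spector's bar recursion (Question 1).

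Bar recursion interprets countable and dependent choice [Sp62, Ho68, Lu73]; see [OP17] for a variant. Berger [Be04] gave a realizability interpretation of open induction, whose recursor is equivalent to *modified* bar recursion [Po14]. All these recursors live in $\mathcal C^\omega$. By Kreisel [Kr59], the classical functional interpretation of a sentence is solvable in $\mathcal C^\omega$ exactly when the sentence is true there. That model therefore cannot accommodate principles which produce discontinuous functionals, as full choice does.

Stronger principles have been treated by other means. One can add non-computable functionals, such as Feferman's $\mu$. Girard [Gi72] uses polymorphic types for higher-order arithmetic, and Friedrich [Fr84] uses game quantifiers. Krivine [Kri21] realizes the full axiom of choice in classical realizability. I know of no earlier computable solution of Gödel's finite-type interpretation for full choice or the unrestricted Zorn lemma.

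## 2. Setting and new results

The metatheory is ZFC. Types are built from $N$ by $\to$. We write $\mathrm{HA}^\omega$ and $\mathrm{PA}^\omega$ for the *neutral* theories, which have primitive equality only at $N$ and no extensionality axiom or rule [Tr73, vdB14]. The prefix E- adds extensionality.

A **structure** consists of sets $M_\sigma$ with $M_N=\mathbb N$, application maps, the usual zero and successor, and elements satisfying

$$Kab=a,\qquad Sabc=ac(bc),\qquad Rab0=a,\qquad Rab(n+1)=bn(Rabn).$$

Every structure is a model of $\mathrm{PA}^\omega$. A structure is **full** if every set-theoretic function $M_\sigma\to M_\tau$ is represented by at least one element of $M_{\sigma\to\tau}$. A sentence is **valid** if it holds in every full structure.

### 2.1 The principles

AC is the axiom of choice, and DNS is $\forall x\neg\neg A\to\neg\neg\forall xA$. Both are taken at all types and for all formulas.

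Let $P(x)$ and $x\le y$ be arbitrary formulas, with parameters, where $x,y$ have any type $\sigma$. For $c:\sigma\to N$, write $x\in c$ for $cx=0$. The scheme **Zorn** says:

> If $\le$ is a preorder on $P$, and every chain $c\subseteq P$, including the empty one, has an upper bound in $P$, then $\exists y\,\big(P(y)\wedge\forall z\,(P(z)\wedge y\le z\to z\le y)\big)$.

Extensional theories are handled by the usual translation [Ga56, Lu73]. Let $\approx_N$ be equality, and let $f\approx g$ mean $\forall x,y\,(x\approx y\to fx\approx gy)$. Obtain $A^{\rm ext}$ by restricting all quantifiers of $A$ to $\{x:x\approx x\}$. If $\text{E-PA}^\omega+\Delta\vdash A$, then $\mathrm{PA}^\omega+\Delta^{\rm ext}\vdash A^{\rm ext}$.

**Lemma 1.** The following sentences are valid.

1. All closed instances of AC, DNS and Zorn.
2. All closed instances of $\mathrm{CB}\to\mathrm{ZL}$, with arbitrary $Q$. Here CB says that a given formula $<$ is a strict partial order, that $x\prec a$ implies $x<x\oplus a$, and that every nonempty chain $c$ has an upper bound $y$ with $\forall d\,\exists x\in c\ [y]_d=[x]_d$. Higher-type equality $u=v$ here means $\forall p\,(pu=_Npv)$.
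3. $A^{\rm ext}$, for every sentence $A$ true in the set-theoretic type structure $\mathcal S^\omega$.

*Proof.* In a full structure every subset and every choice function is represented, which gives (1). The equality in (2) is then identity. Thus CB implies that nonempty chains in $\{x:\forall d\,Q([x]_d)\}$ have upper bounds in that set, and Zorn's lemma gives (2), as in [Po20, Theorem 2.8].

For (3), construct by induction on $\sigma$ a surjection $\pi:\{a\in M_\sigma:a\approx a\}\to\mathcal S_\sigma$ whose fibres are the $\approx$-classes. At $N$ take the identity. At function types put $\pi(f)(\pi a)=\pi(fa)$. This is well defined because $f\approx f$, and is surjective by choice and fullness. The maps preserve application and the constants. By induction on formulas, $A^{\rm ext}$ holds in the structure exactly when $A$ holds in $\mathcal S^\omega$. ∎

### 2.2 The interpretation

Write $A^D=\exists x\forall y\,A_D(x,y)$ for Gödel's interpretation, where $x,y$ are tuples. A tuple $x$ **realizes** $A$ in a structure if $\forall y\,A_D(x,y)$ holds there. Kuroda's negative translation is $A^N=\neg\neg A'$, where $A'$ inserts $\neg\neg$ after each universal quantifier.

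Let $\mathsf H$ be $\mathrm{HA}^\omega+\mathrm{AC}$ together with Markov's principle for quantifier-free formulas and independence of universal premises, at all types. We use three standard facts [Tr73, §3.5; Ko08, Chapters 8 and 10; vdB14].

* **(D1)** From a proof of a sentence in $\mathsf H$, one can compute closed T-terms realizing it in every structure.
* **(D2)** If $\mathrm{PA}^\omega+\Delta\vdash A$, then $\mathrm{HA}^\omega+\Delta^N\vdash A^N$.
* **(D3)** $\mathsf H\vdash A\leftrightarrow A^D$. In particular, this equivalence holds in full structures.

For a set $\Delta$ of sentences, put $\mathsf H_\Delta=\mathsf H+\{\neg\neg B,\ B^N:B\in\Delta\}$. Let $\Delta_0$ consist of the closed instances of AC, DNS and Zorn, and the ext-translations of the closed instances of AC.

### 2.3 Results

**Theorem A.** Let $\Delta$ be any set of valid sentences. There are an extension $\mathrm T_\Delta$ of T by constants, and a full structure $\mathfrak F$ interpreting them, with the following properties.

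* **(a)** Every sentence provable in $\mathsf H_\Delta$ is realized in $\mathfrak F$ by closed terms of $\mathrm T_\Delta$. In particular, $A^N$ is so realized whenever $\mathrm{PA}^\omega+\Delta\vdash A$.
* **(b)** For each finite set of constants, an algorithm computes the value in $\mathfrak F$ of every closed term of type $N$ built from them. Hence every closed term of type $N\to N$ denotes a computable function.
* **(c)** If $\Delta$ is computably enumerable, one algorithm serves for all terms, and the terms in (a) can be computed from proofs.
* **(d)** For $\Delta=\Delta_0$, the closed terms of type $N\to N$ denote exactly the provably total computable functions of $\text{E-PA}^\omega+\mathrm{AC}$.

By Lemma 1, this removes all three restrictions listed in §1. The class in (d) properly contains the bar-recursively definable functions. Those are provably total in second-order arithmetic, whose soundness is provable in $\text{E-PA}^\omega+\mathrm{AC}$.

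The theorem also extracts witnesses in cases where one cannot search for a witness, because the specification is undecidable.

**Corollary.** Let $\Delta$ consist of valid sentences, and let $A(n,m)$ be any formula of second-order arithmetic with only $n,m$ free. If $\mathsf H_\Delta\vdash\forall n\exists m\,A(n,m)$, then there is a computable $f$ such that $A(n,f(n))$ is true for every $n$.

The structure $\mathfrak F$ is not extensional. This is necessary, already for a single instance of Powell's scheme.

**Theorem B.** There is a valid instance $\mathrm{ZL}_0$ of ZL, with $Q$ quantifier-free and with an order that is chain bounded in $\mathcal S^\omega$, which has the following property. In every extensional structure, a fixed T-term turns any realizer of $\mathrm{ZL}_0^N$ into a functional $\mu$ satisfying
$$\exists k\,(hk\ne0)\to h(\mu h)\ne0\qquad\text{for all }h:N\to N.$$
Thus (a) and (b) cannot both hold in an extensional structure if $\mathrm{ZL}_0\in\Delta$.

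The last result concerns Powell's own extensional setting.

**Theorem C.** Over $\text{E-HA}^\omega$, Powell's lexicographic recursors $\Omega_e,\Gamma_e$ are definable from Spector's bar recursion, and the defined functionals provably satisfy $\mathrm{RP}_e$. Conversely, the lexicographic instances of $\Omega_e$ define Spector's bar recursion at all types.

The algorithm in Theorem A searches for finite certificates. It is not a direct recursion on the order, as Powell's is, and no efficiency is claimed. Theorem A also says nothing about instances that hold in $\mathcal C^\omega$ but are set-theoretically false.

## 3. Proof of Theorem A

We represent each unknown witness by a symbolic name, and record its numerical values in a table indexed by *syntactic* arguments. The main point is that a table which has passed certain finite tests never has to be revised.

Finite approximations to Skolem functions come from Hilbert's substitution method and from interactive realizability [AB10]. Tagging functions is a familiar way to defeat extensionality [BPT17]. The termination argument uses Tait's method [Ta67].

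### 3.1 Reduction to ∀∃ problems

A **problem** is a closed T-term
$$P:\sigma_1\to\dots\to\sigma_k\to\tau_1\to\dots\to\tau_m\to N,$$
with $k,m\ge1$ and all $\tau_j$ function types, such that $\forall\vec u\,\exists\vec x\,(P\vec u\vec x=0)$ is valid. A **solution** in a structure is a tuple $\Phi_1,\dots,\Phi_m$ such that
$$P\vec u\,(\Phi_1\vec u)\cdots(\Phi_m\vec u)=0\quad\text{for all }\vec u.$$

Let $B$ be valid. Then
$$(\neg\neg B)^D=\exists X\forall Y\,\neg\neg B_D(XY,Y(XY)),$$
and $\forall Y\exists x\,B_D(x,Yx)$ is valid by (D3). Take a characteristic term for this matrix, add dummy variables if needed, and replace each numerical witness $x$ by $x'0$ with $x':N\to N$. We obtain a problem, any solution of which T-defines a realizer of $\neg\neg B$.

We may assume $\Delta\neq\emptyset$. List the problems belonging to $B$ and $B'$, for $B\in\Delta$, as $P_0,P_1,\dots$, allowing repetitions. If $\Delta$ is computably enumerable, choose a primitive recursive list. Let $\mathrm T_\Delta$ have constants $\Phi_{i,j}$ for a solution of $P_i$.

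By the deduction theorem, (D1) and (D2), part (a) holds in any structure where these constants are solutions. The extraction is effective if the list is. It remains to choose solutions for which evaluation is computable.

### 3.2 A calculus with names

We define heads and values simultaneously. All expressions are well typed.

* The **heads** are successor, $K$, $S$ and $R$, of arities $1,2,3,3$; the constants $\Phi_{i,j}$, whose arity is the number $k$ of inputs $\vec u$ of $P_i$; and the names.
* A **name** is a symbol $\langle i,j,\vec u\rangle$, where $\vec u$ is a tuple of values of the input types of $P_i$. Its type is the $j$-th witness type of $P_i$. If that type is $\rho_1\to\dots\to\rho_r\to N$, its arity is $r\ge1$.
* A **value** is a numeral, or a head applied to fewer values than its arity.

The values of type $N$ are exactly the numerals. **Terms** are built from numerals and heads by application. A term is **pure** if it contains no names; closed $\mathrm T_\Delta$-terms are pure.

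A **query** is a term $c\vec v$ of type $N$, where $c$ is a name and $\vec v$ are values. An **oracle** is a partial function $\nu$ from queries to $\mathbb N$.

Define $t\Downarrow_\nu v$ by the following rules, in which $a,b,d,f,v,\vec u$ are values.

1. $v\Downarrow v$.
2. If $t,s$ are not both values, $t\Downarrow f$, $s\Downarrow a$ and $fa\Downarrow v$, then $ts\Downarrow v$.
3. $\mathrm{succ}\,n\Downarrow n+1$, $\ Kab\Downarrow a$, and $Rab0\Downarrow a$.
4. $Sabd\Downarrow v$ if $ad(bd)\Downarrow v$. Also $Rab(n+1)\Downarrow v$ if $bn(Rabn)\Downarrow v$.
5. $q\Downarrow\nu(q)$ for $q\in\operatorname{dom}\nu$.
6. $\Phi_{i,j}\vec u\Downarrow\langle i,j,\vec u\rangle$, provided
$$P_i\,\vec u\,\langle i,1,\vec u\rangle\cdots\langle i,m,\vec u\rangle\Downarrow0.\tag{1}$$

At most one rule applies to each term, so evaluation is deterministic. Derivations are finite and remain correct when $\nu$ is extended. For all $t,s$,
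$$ts\Downarrow v\iff t\Downarrow f,\ s\Downarrow a\text{ and }fa\Downarrow v\text{ for some }f,a.\tag{2}$$

A name $\langle i,j,\vec u\rangle$ **passes** under $\nu$ if (1) holds. A term is **certified** if every name in it passes, including names nested inside other names. An oracle is **admissible** if every query in its domain is certified under that oracle. The empty oracle is admissible, and so is the union of an increasing sequence of admissible oracles.

Let $t^\flat$ be the pure term obtained by recursively replacing each name $\langle i,j,\vec u\rangle$ in $t$ by $\Phi_{i,j}\vec u^{\,\flat}$.

**Lemma 2.**

1. If $t$ is certified, then so is every term in a derivation of $t\Downarrow_\nu v$.
2. If $t^\flat\Downarrow_\nu v$, then $t\Downarrow_\nu v$.

*Proof.* For the first claim, induct on the derivation. In rule 2, apply the hypothesis to the first two premises and then to the third. Only rule 6 introduces names. They pass by its premise (1), so the hypothesis applies to that premise too.

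For the second claim, induct on $t$. Constants and numerals are immediate, and applications follow from (2). Let $t=\langle i,j,\vec u\rangle$. By (2), each $u_l^\flat$ evaluates, and by the induction hypothesis its value is $u_l$. Hence $\Phi_{i,j}\vec u\Downarrow v$, which forces $v=t$. ∎

### 3.3 The full structure

Let $\mathrm{Val}_\sigma$ be the set of values of type $\sigma$. It is infinite, as one sees by applying $K$ repeatedly to numerals. Put
$$\mathfrak F_N=\mathbb N,\qquad \mathfrak F_{\sigma\to\tau}=\mathrm{Val}_{\sigma\to\tau}\times\mathfrak F_\tau^{\,\mathfrak F_\sigma},\qquad (v,f)\,a=f(a).$$
The **tag** of an element is given by $|n|=n$ and $|(v,f)|=v$.

Let $h$ be a head of arity $r$, and let $g$ be any $r$-ary function on $\mathfrak F$ of the matching types. Downward recursion on $l$ gives a unique element $[h,g]$ such that
$$\big|[h,g]a_1\cdots a_l\big|=h|a_1|\cdots|a_l|\quad(l<r),\qquad [h,g]a_1\cdots a_r=g(\vec a).$$
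Interpret successor, $K$, $S$ and $R$ in this way, with $g$ given by their defining equations. This makes $\mathfrak F$ a full structure.

Now fix an oracle $\nu$. For a name $c$, put
$$\mathrm{tab}(c)=[\,c,\ \vec a\mapsto\nu(c\,|\vec a|)\,],$$
using $0$ where $\nu$ is undefined. For inputs $\vec a$ of $P_i$ in $\mathfrak F$, consider the tuple
$$\vec x=\big(\mathrm{tab}\langle i,j,|\vec a|\rangle\big)_{j=1}^m.$$
If $P_i\vec a\vec x=0$, let $g_i(\vec a)=\vec x$. Otherwise let $g_i(\vec a)$ be any tuple $\vec x'$ with $P_i\vec a\vec x'=0$. Such a tuple exists because $\mathfrak F$ is full and $P_i$ is a problem.

Interpret $\Phi_{i,j}$ as $[\Phi_{i,j},g_{i,j}]$, where $g_{i,j}$ is the $j$-th component of $g_i$. Call this expansion $\mathfrak F_\nu$. The definition is not circular, since $P_i$ is a T-term and $\mathrm{tab}$ depends only on $\nu$ and tags. For every $\nu$, the constants are solutions in $\mathfrak F_\nu$.

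Let $t^\circ$ be the denotation of $t$ in $\mathfrak F_\nu$ when each name $c$ denotes $\mathrm{tab}(c)$. Induction on values gives $|v^\circ|=v$.

**Lemma 3.** If $t\Downarrow_\nu v$, then $t^\circ=v^\circ$.

*Proof.* Induct on the derivation. Rules 1–4 are sound in every structure. For rule 5, we have $(c\vec v)^\circ=\nu(c|\vec v^{\,\circ}|)=\nu(c\vec v)$.

For rule 6, the induction hypothesis says that the tuple $(\mathrm{tab}\langle i,j,\vec u\rangle)_j$ solves $P_i$ at $\vec u^{\,\circ}$. Since $|\vec u^{\,\circ}|=\vec u$, this tuple is $g_i(\vec u^{\,\circ})$. Hence $(\Phi_{i,j}\vec u)^\circ=\langle i,j,\vec u\rangle^\circ$. ∎

**Lemma 4 (extension).** Every admissible oracle $\nu$ has a total extension $\nu^*$ under which every pure term evaluates.

*Proof.* Define a second denotation $t^*$ in the same structure $\mathfrak F_\nu$. Constants and application are interpreted as before, but for names we recursively put
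$$\langle i,j,\vec u\rangle^*=\Phi_{i,j}\,\vec u^{\,*}.$$
Set $\nu^*(q)=q^*$ for every query $q$.

*Step 1: $\nu^*$ extends $\nu$.* We show by induction that $t^*=t^\circ$ for terms certified under $\nu$. Only a name $c=\langle i,j,\vec u\rangle$ needs attention. Since it passes, $\Phi_{i,j}\vec u\Downarrow_\nu c$. Lemma 3 and the induction hypothesis give
$$c^\circ=\Phi_{i,j}\vec u^{\,\circ}=\Phi_{i,j}\vec u^{\,*}=c^*.$$
By admissibility, $q^*=q^\circ=\nu(q)$ for all $q\in\operatorname{dom}\nu$.

*Step 2: if $t\Downarrow_{\nu^*}v$, then $t^*=v^*$.* Induct on the derivation. Rule 5 is sound by the definition of $\nu^*$, and rule 6 by the definition of $*$ on names. The other rules are sound in every structure.

*Step 3: termination.* All evaluation is now under $\nu^*$. Define reducibility by induction on types. Numerals are reducible. A value $f$ of function type is reducible if, for every reducible value $a$, the term $fa$ evaluates to a reducible value. A term is reducible if it evaluates to a reducible value.

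By (2), reducible terms are closed under application. A head of arity $r$ is reducible provided its application to any $r$ reducible values is reducible. This condition is immediate for successor, $K$ and $S$, and follows for $R$ by induction on the numerical argument. So every closed T-term is reducible. Every name is reducible, because $\nu^*$ is total.

Finally, let $\vec u$ be reducible inputs for $\Phi_{i,j}$. The term in (1) is an application of reducible terms, so it evaluates to a numeral $n$. By Step 2,
$$n=P_i\,\vec u^{\,*}(\Phi_{i,1}\vec u^{\,*})\cdots(\Phi_{i,m}\vec u^{\,*})=0,$$
because the constants are solutions in $\mathfrak F_\nu$. Rule 6 therefore evaluates $\Phi_{i,j}\vec u$ to a name, which is reducible. Thus all constants are reducible, and so are all pure terms. ∎

### 3.4 The algorithm

Choose finite sets of constants $L_0\subseteq L_1\subseteq\cdots$ exhausting $\mathrm T_\Delta$. Require that, if $L_n$ contains some $\Phi_{i,j}$, it contains all $\Phi_{i,j'}$ and all constants of $P_i$. Choose these sets effectively if the list of problems is effective.

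Call $t$ an $L_n$-term if $t^\flat$ is built from $L_n$ and numerals. A derivation for an $L_n$-term contains only $L_n$-terms.

Starting from $\nu_{-1}=\emptyset$, we construct increasing admissible oracles $\nu_n$ such that:

* $\nu_n$ is computable, and its domain is the decidable set of all $L_n$-queries;
* every pure $L_n$-term evaluates under $\nu_n$.

Given $\nu_{n-1}$, enumerate the pure $L_n$-terms and process them in order. At each step, the current oracle $\kappa$ is $\nu_{n-1}$ together with finitely many further entries. To process $t$:

> Search for a finite extension $\kappa'$ of $\kappa$ and a derivation of $t\Downarrow_{\kappa'}v$ that uses every new entry. Replace $\kappa$ by the first such $\kappa'$ found.

Each candidate can be checked effectively. If $\kappa$ is admissible, the search succeeds: take the derivation supplied by Lemma 4 and keep the finitely many new entries it uses. The result $\kappa'$ is admissible. Indeed, $t$ is pure and hence certified, so the new queries are certified by Lemma 2(1), and the old ones remain certified.

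Let $\nu_n$ be the union of these oracles. It is admissible, contains only $L_n$-queries, and evaluates all pure $L_n$-terms. If $q$ is an $L_n$-query, then $q^\flat$ evaluates. Lemma 2(2) shows that $q$ evaluates, so $q\in\operatorname{dom}\nu_n$. To compute $\nu_n(q)$, run the construction until that entry appears.

Put $\nu=\bigcup_n\nu_n$, and take $\mathfrak F_\nu$ as the structure in Theorem A. Part (a) holds by §3.1. A pure $L_n$-term of type $N$ evaluates under the computable oracle $\nu_n\subseteq\nu$. By Lemma 3, the result is its value in $\mathfrak F_\nu$. This proves (b). If the list of problems is computable, the construction is uniform in $n$, which proves (c).

### 3.5 Exact strength

Write $\mathsf Z=\text{E-PA}^\omega+\mathrm{AC}$ and let $\Delta=\Delta_0$.

Suppose $\mathsf Z$ proves that an algorithm is total. The ext-translation leaves this $\Pi^0_2$ sentence unchanged up to equivalence, so $\mathrm{PA}^\omega+\Delta_0$ proves it. By (D2) and Markov's principle, so does $\mathsf H_{\Delta_0}$. Part (a) gives a term producing the halting computations, and hence a term for the function.

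Conversely, fix $n$. We check that $\mathsf Z$ proves Lemmas 2–4 for $L_n$-terms and oracles on $L_n$-queries.

Only finitely many types occur in these terms, namely $N$ and subexpressions of the types of constants in $L_n$. Number each $\mathrm{Val}_\sigma$ by $\mathbb N$. Then $\mathfrak F_\sigma$ is represented by the finite type $\sigma^+$, where
$$N^+=N,\qquad(\sigma\to\tau)^+=N\times(\sigma^+\to\tau^+),$$
with products coded as usual.

Read in $\mathfrak F$, each member of $\Delta_0$ is a theorem of $\mathsf Z$. Instances of AC, DNS and Zorn become instances of the same schemes, up to adding or discarding tags, and $\mathsf Z$ proves Zorn by Zermelo's argument. For the ext-translations of AC, use the proof of Lemma 1(3) at the finitely many types involved. By (D3), $\mathsf Z$ therefore proves that each of the finitely many relevant $P_i$ is solvable at every input. AC supplies the functions $g_i$.

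The denotations $\circ$ and $*$ are now finitely many functions on codes, defined by simultaneous course-of-values recursion. Reducibility consists of finitely many predicates arithmetical in $\nu^*$. The remaining arguments are inductions on numbers, terms and finite derivations. All of this is available in $\mathsf Z$.

By external induction on $n$, it follows that $\mathsf Z$ proves that every search in the construction of $\nu_n$ terminates. Each closed term $t:N\to N$ is an $L_n$-term for some $n$. So $\mathsf Z$ proves the totality of the algorithm evaluating $t0,t1,\dots$. This proves (d) and completes Theorem A. ∎

*Proof of the Corollary.* Part (a) and (D3) give a closed term $t$ with $\mathfrak F\models\forall n\,A(n,tn)$. It denotes a computable function by (b). Formulas of second-order arithmetic have their standard truth values in a full structure. ∎

## 4. Proof of Theorem B

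Let $\chi_n:N\to N$ be the characteristic function of $\{n\}$, given by a T-term applied to $n$. Take $x:(N\to N)\to N$ and $a,d:N$. Let $Q(u)$ be $u=0$, let $x\prec a$ mean $x(\chi_a)=0$, and put
$$[x]_d=\begin{cases}0&\text{if }x(\chi_d)\in\{0,d+1\},\\1&\text{otherwise,}\end{cases}\qquad
(x\oplus a)(g)=\begin{cases}a+1&\text{if }x(g)=0\text{ and }g(a)\ne0,\\x(g)&\text{otherwise.}\end{cases}$$
This defines $\mathrm{ZL}_0$.

In $\mathcal S^\omega$, regard $x$ as a partial function, with $0$ meaning "undefined". If $x\prec a$, then $x\oplus a$ properly extends $x$. The union of a nonempty chain is an upper bound, and agrees at each $\chi_d$ with some member of the chain. So the extension order is chain bounded with respect to $[\cdot]$ in Powell's sense.

The zero functional satisfies $\forall d\,Q([x]_d)$, and $\oplus$ preserves this property. The conclusion of $\mathrm{ZL}_0$ thus says that some $y$ has $y(\chi_n)=n+1$ for all $n$. Hence, over $\mathrm{PA}^\omega$, $\mathrm{ZL}_0$ is equivalent to
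$$U:\quad\exists y\,\forall n\ y(\chi_n)=n.$$
This is valid, since the $\chi_n$ are distinct.

By (D1) and (D2), a realizer of $\mathrm{ZL}_0^N$ T-defines a realizer $X$ of $U^N$. This means that, for every $G$,
$$y=XG\quad\text{satisfies}\quad y(\chi_{Gy})=Gy.\tag{3}$$

We now use a least-failure construction in the style of Grilliot [Gr71] and Escardó [Es15]. Define a T-term $\gamma$ by letting $\gamma yhk=1$ if $k$ is the least number such that
$$hk\ne0\quad\text{or}\quad y(\chi_{k+1})\ne k+1,\tag{4}$$
and $\gamma yhk=0$ otherwise. This requires only a bounded test. Extensionality gives
$$\forall y,h,k\ \big(\gamma yhk=1\to y(\gamma yh)=y(\chi_k)\big).\tag{5}$$

Given $h$, put
$$G_h(z)=\begin{cases}0&\text{if }z(\chi_0)\ne0,\\z(\gamma zh)+1&\text{otherwise,}\end{cases}\qquad y=XG_h,\qquad\mu h=y(\gamma yh).$$
If $y(\chi_0)\ne0$, then $G_hy=0$, contradicting (3). So $y(\chi_0)=0$, and (3) gives
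$$y(\chi_{\mu h+1})=\mu h+1.\tag{6}$$

Suppose $h$ has a nonzero value. Then there is a least $k$ satisfying (4). We have $y(\chi_k)=k$: this was just shown for $k=0$, and follows from minimality for $k>0$. By (5), $\mu h=k$. By (6), the second alternative in (4) fails. Therefore $h(\mu h)\ne0$.

A T-term in $\mu$ decides the halting problem, so (b) fails. ∎

Only the universal sentence (5) was used, and it is derivable with Spector's quantifier-free extensionality rule. So that rule cannot be added to the source theory in Theorem A either: realizing the negative translation of (5) would make (5) true. Since AC implies $U$ over $\mathrm{PA}^\omega$, the same obstruction applies to AC. It also shows that no choice of truncation makes Powell's construction computable for $\mathrm{ZL}_0$.

## 5. Proof of Theorem C

We work in $\text{E-HA}^\omega$ with products and lists. In this section $|s|$ is the length of a list, and $\hat s$ is its extension by zeros. Spector's bar recursion, BR, is the scheme
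$$B(s)=\begin{cases}G(s)&\text{if }Y(\hat s)<|s|,\\H\,s\,(\lambda a.B(s*a))&\text{otherwise.}\end{cases}$$
It proves that, for every $Y$, every infinite sequence has an initial segment $s$ with $Y(\hat s)<|s|$ (Howard and Kreisel [Ho68]).

As in [Po20, §6], let $\lhd$ be a decidable relation on a type $\theta$, with induction over $\lhd$ provable and $0_\theta$ minimal. Put $\sigma=N\to\theta$. We use the following notation.

* $x{\restriction}m$ agrees with $x$ below $m$ and is zero elsewhere.
* $x\oplus(n,z)$ agrees with $x$ below $n$ and with $z$ elsewhere.
* $(n,z)\succ x$ means $z(n)\lhd x(n)$.
* For $V:\sigma\to\tau$, let $V_x(a)=V(x\oplus a)$ if $a\succ x$, and $V_x(a)=0$ otherwise.
* $\eta\varphi x(k)=0$ if $\varphi(x{\restriction}i)<i$ for some $i\le k$, and $\eta\varphi x(k)=x(k)$ otherwise.

Write $W=\Omega_eF$, $\varphi(y)=FyW_y$ and $\langle x\rangle=\eta\varphi x$. Powell's truncation of $x$ equals $\langle x\rangle$, by the calculation in [Po20, Lemma 6.5]. That calculation uses only the minimality of $0_\theta$ and holds for any functional $W$. His axioms therefore read:

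* **(Ω)** $Wx=\varphi\langle x\rangle$.
* **(Γ)** With $y=\langle x\rangle$, we have $\Gamma_eFGx=[y]$ if $C(G,y,W_y)$, and $\Gamma_eFGx=y::\Gamma_eFG(y\oplus GyW_y)$ otherwise.
* **(RP)** $x$ and $\langle x\rangle$ agree below $Wx$.

Here $C$ is decidable, and $\neg C(G,y,h)$ implies $Gyh\succ y$.

### 5.1 From bar recursion to Powell's recursors

**Lemma 5.** BR defines recursion over $\lhd$, at every output type.

*Proof.* Induction over $\lhd$ proves $\forall\alpha\exists n\,\neg(\alpha(n+1)\lhd\alpha(n))$. Modified realizability [Ko08, Chapter 5] gives a T-term finding such an $n$. By bounded search, let $Y(\alpha)$ be one plus the least such $n$. Then $Y(\hat s)<|s|$ holds exactly when $s$ is not descending.

Given a step functional $J$, use BR to define $E(s)=0$ if $s$ is not descending, and $E(s)=J(\mathrm{last}\,s)(\lambda b.E(s*b))$ otherwise, where $\mathrm{last}\,[\,]=0$. Induction over $\lhd$ on $a$ shows that $E(s*a)=E([a])$ whenever $s*a$ is descending. Indeed, by the induction hypothesis both sides equal
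$$Ja\,(\lambda b.\ E([b])\text{ if }b\lhd a,\text{ else }0).$$
So $a\mapsto E([a])$ satisfies the required recursion equation. ∎

**Lemma 6.** Uniformly in $F$ and $H$, BR defines $V=V(F,H):\sigma\to\tau$ with the following property. For each $x$ there is a least $m$ such that $F(x{\restriction}m)V_{x\restriction m}<m$, and for this $m$,
$$Vx=H(x{\restriction}m)V_{x\restriction m}.$$

*Proof.* We use sequences of pairs of type $\theta\times(\sigma\to\tau)$. For such a sequence $\beta$, put
$$\beta^0(n)=\pi_0(\beta n),\qquad\beta^1(n,z)=\pi_1(\beta n)(z),\qquad Y\beta=F\beta^0\beta^1.$$
For a list $s$ of length $n$, define
$$B(s)(x)=\begin{cases}H\hat s^0\hat s^1&\text{if }Y(\hat s)<n,\\ r_s(x(n))(x)&\text{otherwise,}\end{cases}$$
where
$$r_s(a)=B(s*(a,h_{s,a})),\qquad
h_{s,a}(z)=\begin{cases}r_s(z(n))\big(\hat s^0\oplus(n,z)\big)&\text{if }z(n)\lhd a,\\0&\text{otherwise.}\end{cases}$$
Lemma 5 defines $r_s$ from $s$ and $\lambda p.B(s*p)$. Hence $B$ is an instance of BR. Put $V=B([\,])$.

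Fix $x$. Let $s_0=[\,]$ and $s_{n+1}=s_n*(x(n),h_{s_n,x(n)})$. Let $m$ be least with $Y(\hat s_m)<m$. Induction on $n\le m$ gives
$$Vx'=B(s_n)(x')\quad\text{whenever $x'$ agrees with $x$ below $n$}.\tag{7}$$
The induction step is $B(s_n)(x')=r_{s_n}(x(n))(x')=B(s_{n+1})(x')$.

Let $n<m$ and $z(n)\lhd x(n)$. Applying (7) to $x'=x\oplus(n,z)$ gives
$$V_x(n,z)=r_{s_n}(z(n))(x')=h_{s_n,x(n)}(z).$$
If $z(n)\lhd x(n)$ fails, the two outer terms are both zero.

It follows that $\hat s_i^0=x{\restriction}i$ and $\hat s_i^1=V_{x\restriction i}$ for all $i\le m$. At arguments $(n,z)$ with $n\ge i$, both sides of the second equation vanish, by the minimality of $0_\theta$. So $Y(\hat s_i)=F(x{\restriction}i)V_{x\restriction i}$ for $i\le m$, and $m$ is the required least number. Finally, (7) gives $Vx=B(s_m)(x)=H(x{\restriction}m)V_{x\restriction m}$. ∎

Define $\Omega_eF=V(F,F)$. Lemma 6 gives $\langle x\rangle=x{\restriction}m$ and $Wx=\varphi(x{\restriction}m)<m$. This proves (Ω) and (RP).

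Next define $\Gamma_eFG=V(F',H')$, where
$$F'yp=\varphi(y),\qquad H'yp=\begin{cases}[y]&\text{if }C(G,y,W_y),\\y::p(GyW_y)&\text{otherwise.}\end{cases}$$
The number $m$ is the same as before. In the second case $GyW_y\succ y$, so Lemma 6 gives (Γ).

### 5.2 The converse

Every type is a definable retract of a type $\zeta\to N$, and bar recursion passes to retracts of its output type. So let $Y,G,H$ be data for BR with entries of type $\xi$ and output type $\zeta\to N$. Call $s$ **stopped** if $Y(\hat s)<|s|$.

Take $\theta=N\times\xi\times\zeta$, with $\lhd$ comparing first components, which we call flags. For $|s|=k$, put
$$\mathrm{code}(s,w)=(1,s_0,0),\dots,(1,s_{k-1},0),(2,0,w),0,0,\dots.$$
Let $\pi y$ be the sequence of $\xi$-components of $y$.

For a number $b$, define $F_b\,y\,p$ as follows. Put $l=\max(b,Y(\pi y))$. If no position $k\le l$ has flag $2$, return $l$. Otherwise take the least such $k$. Let $s$ be the first $k$ entries of $\pi y$, let $w$ be the $\zeta$-component of $y(k)$, and return
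$$H\,s\,\Big(\lambda a,w'.\ G(s*a)w'\text{ if $s*a$ is stopped, else }p\big(k,\mathrm{code}(s*a,w')\big)\Big)\,w.$$

Let $b(s)$ be the least number exceeding the lengths of all stopped initial segments of $s$. Define
$$B(s)w=\begin{cases}G(s)w&\text{if $s$ is stopped,}\\\Omega_eF_{b(s)}\,\mathrm{code}(s,w)&\text{otherwise.}\end{cases}$$

Suppose $s$ is not stopped. Put $k=|s|$, $x=\mathrm{code}(s,w)$ and $F=F_{b(s)}$. For $i\le k$, the sequence $x{\restriction}i$ has no flag $2$. Hence
$$\varphi(x{\restriction}i)=\max\big(b(s),Y(\hat s{\restriction}i)\big)\ge i.$$
Since $x$ is zero beyond position $k$, we get $\langle x\rangle=x$. By (Ω), $B(s)w=FxW_x$.

Because $Y(\hat s)\ge k$, the bounded search in $F$ finds position $k$. Moreover,
$$W_x\big(k,\mathrm{code}(s*a,w')\big)=W\,\mathrm{code}(s*a,w'),$$
since the two codes agree below $k$ and the flag at $k$ drops from $2$ to $1$. If $s*a$ is not stopped, then $b(s*a)=b(s)$, so this value is $B(s*a)w'$. Therefore $B(s)=Hs(\lambda a.B(s*a))$. This completes the proof of Theorem C. ∎

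Bar recursion exists in the strongly majorizable functionals [Bez85], and is S1–S9 computable in $\mathcal C^\omega$ [BO06]. Hence Powell's lexicographic theory $\text{E-HA}^\omega+\Omega_e+\Gamma_e+\mathrm{RP}_e$ holds in the former model, and its equations have S1–S9 computable solutions in the latter. For these recursors, this answers the corresponding parts of his Questions 2 and 3.
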